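\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cC{\mathcal C}
\newcommand\cU{\mathcal U}
\newcommand\cum{\mathcal U_{\uparrow}}
\newcommand\gG{\Gamma}
\newcommand\gl{\lambda}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbZ{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\tr{\operatorname{tr}}
\newcommand\T{^{\mathsf T}}
\newcommand\ett[1]{\mathbf 1\{#1\}}

\begin{document}
\title[Density inequalities]
{Density inequalities for monotone graph limits and hereditary classes}
\author{Claude}
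\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Janson and Riordan asked which families of homomorphism
densities belong to monotone graph limits. We characterize these families
by explicit moment conditions, and show that nevertheless no algorithm can
decide which linear inequalities they satisfy. The latter is one case of
our main result, a dichotomy for all hereditary classes of graphs and for
all classes of relational structures defined by finitely many forbidden
induced substructures. Either the densities of each order are those of the
blow-ups of finitely many templates, and asymptotic density inequalities
are decidable, or these inequalities are undecidable. This extends the
undecidability theorem of Hatami and Norine to, among others, threshold
graphs, triangle-free graphs, binary words and permutations. For graphs,
eleven explicit classes are the only obstructions to decidability.
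\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The theory of graph limits, begun by Lov\'asz and Szegedy \cite{LSz} and by
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV}, identifies
the limit $\gG$ of a convergent sequence of dense graphs with the family
$(t(F,\gG))_F$ of its homomorphism densities. Much of extremal graph theory
can be read as a search for linear inequalities between these numbers.
Lov\'asz and Szegedy characterized the families that occur. On the other
hand, Hatami and Norine \cite{HN} proved that no algorithm can decide
whether a given linear inequality holds for all of them.

Often only a restricted class of graphs is of interest. Bollob\'as, Janson
and Riordan \cite{BJR} studied the set $\cum$ of \emph{monotone} graph
limits, those represented by a kernel $W:[0,1]^2\to[0,1]$ that is
increasing in each variable, and asked for a characterization of their
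densities \cite[Problem 1.8]{BJR}. The $0/1$-valued monotone kernels give
the limits of threshold graphs \cite{DHJ}. These graphs are very simple,
and some extremal problems can be reduced to them \cite{BP}, so one might
hope that their extremal theory is decidable. We shall see that it is not.

Our main aim is to determine which classes do have a decidable extremal
theory. We work in the generality of Razborov's flag algebras \cite{Raz},
which includes hypergraphs, tournaments, posets, words and permutations.

Fix a finite relational signature. A class $\cC$ of finite structures is
\emph{hereditary} if it is closed under isomorphism and under taking
induced substructures. The \emph{density} $p(H,G)$ is the probability that
a random $|H|$-element subset of $G$ induces a copy of $H$. A sequence
$(G_\nu)$ with $|G_\nu|\to\infty$ \emph{converges} if $p(H,G_\nu)$ tends to
some number $p(H,\gG)$ for every $H$. The \emph{limit} $\gG$ is the family
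of these numbers, and $\cU_\cC$ denotes the set of limits of sequences in
$\cC$. For graphs this is the usual notion of limit.

\begin{definition}
Let $\cU$ be a set of limits. A \emph{density inequality} is an expression
$\sum_i c_i\,p(H_i,\gG)\ge0$ with finitely many terms and integer
coefficients. It is \emph{valid} on $\cU$ if it holds for every
$\gG\in\cU$. The \emph{profile} of $\cU$ of order $s$ is the set of vectors
$(p(H,\gG))_{|H|=s}$ with $\gG\in\cU$.
\end{definition}

The dividing line is drawn in terms of blow-ups. A \emph{template} with $N$
parts is a structure $T$ on $[N]\times\mathbb N$ with the following
property: every bijection between two finite subsets that keeps each
element in its part $\{x\}\times\mathbb N$, and is increasing on each part,
is an isomorphism of the induced substructures. We say that $\cC$
\emph{admits} $T$ if it contains all finite induced substructures of $T$.

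The isomorphism type of a finite subset of $T$ depends only on how many
elements it takes from each part. Number the isomorphism types of order $s$
by distinct positive integers. For $x_1,\dots,x_s\in[N]$, let
$g(x_1,\dots,x_s)$ be the number of the type induced by $s$ distinct
elements taken from the parts $x_1,\dots,x_s$, repeated parts being
allowed. Thus $g$ is a symmetric function.

\begin{definition}
Two parts $x,x'$ of a template are \emph{$s$-twins} if
$g(x,\bar y)=g(x',\bar y)$ for all $\bar y\in[N]^{s-1}$. A hereditary class
is \emph{tame} if, for every $s$, the templates that it admits have a
bounded number of classes of $s$-twins. Otherwise it is \emph{wild}.
\end{definition}

\begin{example}[Graphs]\label{Egraphs}
A template that is a graph is described by a symmetric $0/1$ matrix, whose
diagonal records which parts are cliques. Two parts are $2$-twins if and
only if their rows are equal, and then they are $s$-twins for all $s$.
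Complete bipartite graphs form a tame class. Threshold graphs admit the
matrices $(\ett{i+j>N})_{i,j=1}^N$, and so are wild. Bipartite graphs, and
hence triangle-free graphs, are also wild.
\end{example}

\begin{example}[Ordered structures]\label{Eorder}
Linear orders form a tame class, since all parts are twins. Binary words,
that is, linear orders with a unary relation, are wild: take $N$
consecutive runs of alternating letters and $s=2$. Permutations, that is,
pairs of linear orders, are wild: take $N$ decreasing blocks arranged in
increasing order, again with $s=2$.
\end{example}

The following dichotomy is the main result of the paper.

\begin{theorem}\label{Tmain}
Let $\cC$ be a hereditary class of finite structures.
\begin{enumerate}
\item[(i)] If $\cC$ is tame, then every profile of $\cU_\cC$ is
semialgebraic. If in addition $\cC$ is a class of graphs, or is defined by
finitely many forbidden induced substructures, then there is an algorithm
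that decides whether a density inequality is valid on $\cU_\cC$.
\item[(ii)] If $\cC$ is wild and $\cU$ is any set of limits containing
$\cU_\cC$, then some profile of $\cU$ is not semialgebraic, and the set of
density inequalities valid on $\cU$ is not recursively enumerable. In
particular, validity on $\cU$ is undecidable.
\end{enumerate}
\end{theorem}

Thus in a wild class no sound system of mechanically checkable
certificates, such as sums of squares, can prove all true inequalities.

For graphs the criterion can be made explicit. Consider graphs whose
vertices have rational labels and are divided into two sets $A$ and $B$.
Require that both sets are cliques, or that both are independent, or that
$A$ is a clique and $B$ is independent. Join $a\in A$ to $b\in B$ exactly
when their labels are related by a fixed one of $=$, $\ne$ and $<$. These
choices define nine hereditary classes, one of which consists of the
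threshold graphs. Together with the disjoint unions of cliques and the
complete multipartite graphs, we call them the eleven \emph{basic classes}.

\begin{theorem}\label{Tgraph}
Let $\cC$ be a hereditary class of graphs. Validity of density inequalities
on $\cU_\cC$ is decidable if and only if $\cC$ contains none of the eleven
basic classes.
\end{theorem}

Theorem~\ref{Tmain}(ii) and the examples above give the next corollary; for
$\cum$ we use that limits of threshold graphs are monotone.

\begin{corollary}\label{Cex}
Validity of density inequalities is undecidable for monotone graph limits,
and for the limits of threshold graphs, of triangle-free graphs, of binary
words and of permutations. In each case some profile is not semialgebraic.
\end{corollary}

This limits the answers that the problem of Bollob\'as, Janson and Riordan
can have: one cannot describe the profiles of $\cum$ by finitely many
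polynomial conditions each. There is, however, an explicit infinite
description. Let $S_{a,b}$ be the double star obtained by attaching $a$ and
$b$ leaves to the two ends of an edge, so $S_{a,0}=K_{1,a+1}$, and put
$K_{1,0}=K_1$. Given real numbers $\tau(F)$, define for $0\le i,j\le n$
\begin{align*}
u_i&:=\binom ni\sum_{k}(-1)^k\binom{n-i}k\tau(K_{1,i+k}),\\
v_{ij}&:=\binom ni\binom nj\sum_{k,l}(-1)^{k+l}
\binom{n-i}k\binom{n-j}l\tau(S_{i+k,j+l}).
\end{align*}
The dependence on $n$ is suppressed in the notation.

\begin{theorem}\label{Tmono}
A family $(\tau(F))_F$ equals $(t(F,\gG))_F$ for some $\gG\in\cum$ if and
only if the following conditions hold.
\begin{enumerate}
\item[(M1)] $\tau(K_1)=1$, and $u_i\ge0$ and $0\le v_{ij}\le u_iu_j$ for
all $n,i,j$.
\item[(M2)] $u_{i+1}v_{ij}\le u_iv_{i+1,j}$ for all $n,j$ and $i<n$.
\item[(M3)] $\tau(F)=\lim_{n\to\infty}t(F,W_n)$ for every $F$, where $W_n$
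is the step kernel with steps of measures $u_i$ and values
$v_{ij}/(u_iu_j)$, steps of measure zero being omitted.
\end{enumerate}
Any values on $K_1$ and the double stars that satisfy \textup{(M1)} and
\textup{(M2)} extend to exactly one such family. Moreover, a graph limit is
monotone if and only if its densities satisfy \textup{(M2)}, and
\textup{(M3)} for the single graph $F=C_4$.
\end{theorem}

\begin{remark}
Since \cite{HN}, undecidability has been proved for weighted graphs by
Blekherman, Raymond and Wei \cite{BRW}, for tournaments by Chen, Lin, Ma
and Wei \cite{CLMW}, and for trace inequalities in several matrices by
Acevedo, Blekherman, Debus and Riener \cite{ABDR}. We know of no earlier
classification of the decidable classes.

Like these authors we reduce from Hilbert's tenth problem, and the idea of
finding integers in power sums comes from this line of work. The earlier
proofs use a separate gadget or matrix for each unknown, which a small
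class cannot supply. We store all the unknowns as eigenvalue multiplicities
of one matrix, in a way that survives perturbations of bounded rank, and
then show that every wild class can produce such matrices.

Templates and twins are versions of the monomorphic decompositions of
Pouzet and Thi\'ery \cite{PT}. The nine two-part basic classes are blow-ups
of the minimal classes of factorial speed; see Alekseev \cite{Alek} and
Balogh, Bollob\'as and Weinreich \cite{BBW}. The proof of
Theorem~\ref{Tmono} follows the classical treatment of the Hausdorff and
Markov moment problems; see \cite{DF}.
\end{remark}

\subsection{A problem}

In the definition of a tame class the bound may depend on $s$. For graphs
it does not, by Example~\ref{Egraphs}. We have not settled the general
case, and this is the only reason for the additional hypothesis in
Theorem~\ref{Tmain}(i).

\begin{problem}
For a tame class of structures, is the number of classes of $s$-twins
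bounded independently of $s$?
\end{problem}

\medskip

Section~\ref{Stemp} collects facts about densities and templates.
Section~\ref{Spower} encodes Diophantine equations as inequalities between
power sums, and Section~\ref{Swild} constructs the spectra needed to
violate them. Theorems~\ref{Tmain} and~\ref{Tgraph} are deduced in
Section~\ref{Spf}. Section~\ref{Smono}, which is independent of the others,
contains the proof of Theorem~\ref{Tmono}.

\section{Densities and templates}\label{Stemp}

On limits, a density of order at most $s$ is a rational linear combination
of densities of order $s$, and a product $p(H,\gG)p(H',\gG)$ is a rational
linear combination of densities of order $|H|+|H'|$. The coefficients are
computable; see \cite{Raz}. Hence any polynomial inequality in densities
with rational coefficients may be treated as a density inequality of a
single order. For graphs, the numbers $t(F,\gG)$ and $p(H,\gG)$ are
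computable rational linear combinations of each other.

Let $r$ be the largest arity in the signature. A template is determined by
its restriction to $[N]\times[r]$, so there are finitely many templates
with $N$ parts, and they can be listed. Given a template $T$ and a
probability vector $\mu$ on $[N]$, take about $\nu\mu(x)$ elements from
each part $x$ and let $\nu\to\infty$. The resulting structures converge to
a limit $\gG_{T,\mu}$, which lies in $\cU_\cC$ if $\cC$ admits $T$. Its
densities of order $s$ form the distribution of $g(x_1,\dots,x_s)$, where
the $x_i$ are independent with law $\mu$. They are polynomials in $\mu$,
and they do not change if mass is moved between $s$-twins.

\begin{lemma}\label{Lblow}
Let $H$ be a structure on $[n]$ with $p(H,\gG)>0$ for some
$\gG\in\cU_\cC$. Then $\cC$ admits a template with $n$ parts such that
every map sending each $x\in[n]$ into part $x$ is an embedding of $H$.
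\end{lemma}

\begin{proof}
Let $G_\nu\in\cC$ converge to $\gG$. The embeddings of $H$ form a
proportion of all maps $[n]\to G_\nu$ that is bounded away from zero.
Erd\H os \cite{Erd} proved that a subset of $V^n$ of density at least $c>0$
contains a product of $m$-element sets, if $|V|$ is large in terms of $c$,
$m$ and $n$. So we find arbitrarily large sets $V_1,\dots,V_n$ in some
$G_\nu$, all of whose transversals are embeddings. These sets are disjoint.

Order each $V_x$. By the product Ramsey theorem \cite{GRS} we may shrink
the sets, keeping them as large as we wish, so that the ordered isomorphism
type of a set of at most $r$ elements depends only on the sizes of its
intersections with the $V_x$. Their union is then a finite piece of a
template. One of the finitely many templates with $n$ parts occurs with
arbitrarily large pieces, and $\cC$ admits it.
\end{proof}

\begin{lemma}\label{Ltame}
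Suppose that the templates admitted by $\cC$ have at most $B$ classes of
$s$-twins. Then the profile of $\cU_\cC$ of order $s$ equals that of the
set of all $\gG_{T,\mu}$ with $T$ an admitted template with at most $B$
parts.
\end{lemma}

\begin{proof}
The second profile is compact and is contained in the first. Let
$\gG\in\cU_\cC$, and choose a random structure $H_n$ of order $n$ with
distribution $p(\cdot,\gG)$. If $|F|=s$, then $p(F,H_n)$ has mean
$p(F,\gG)$ and variance $O(1/n)$, because disjoint subsets induce
independent structures. Hence we may fix structures $H_n$ with
$p(H_n,\gG)>0$ whose densities of order $s$ tend to those of $\gG$.

Apply Lemma~\ref{Lblow} to $H_n$ and give the parts equal masses. This
changes the densities of order $s$ by $O(1/n)$. Now move the mass of each
class of $s$-twins to one representative, delete the other parts, and let
$n\to\infty$.
\end{proof}

\section{Inequalities for power sums}\label{Spower}

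A \emph{spectrum} is a finite sequence $\gl_1\ge\gl_2\ge\dots\ge0$, padded
with zeros when convenient. Write $P_k=\sum_i\gl_i^k$, and let $e_k$ be the
$k$th elementary symmetric function. A \emph{form} is a polynomial in
$P_1,P_2,\dots$ with rational coefficients that is homogeneous when $P_k$
is given weight $k$. By Newton's identities the $e_k$ may be used in place
of the $P_k$. The sign of a form is unchanged when the spectrum is
multiplied by a positive number.

\begin{lemma}\label{Ldio}
Given $q\in\bbZ[z_1,\dots,z_n]$ and $K\ge n$, one can compute a form $f$
with the following properties.
\begin{enumerate}
\item[(i)] If $q$ has no zero in $\bbZ^n$, then $f\ge0$ on all spectra.
\item[(ii)] If a spectrum has exactly $K$ distinct positive terms, and the
multiplicities of some $n$ of them, in some order, form a zero of $q$, then
$f<0$ on this spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
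Let $\Delta:=\det(P_{i+j+1})_{i,j=0}^{K-1}$. This is positive if $\gl$ has
at least $K$ distinct positive terms, and zero otherwise. Suppose for now
that $P_1=1$ and $\Delta>0$. Let $\sigma$ be the probability measure on
$(0,1]$ obtained by placing mass $\gl_i$ at the point $\gl_i$ for each $i$;
its $k$th moment is $P_{k+1}$.

Let $\psi$ be the monic polynomial of degree $K$ that minimizes
$E:=\int\psi^2\,d\sigma$. This is the $K$th orthogonal polynomial of
$\sigma$. Its coefficients and $E$ are polynomials in
$P_2,\dots,P_{2K+1}$ divided by $\Delta$, and its zeros $c_1,\dots,c_K$ are
distinct and lie in $(0,1]$. Put
\[
\delta:=\prod_jc_j\prod_{j<k}(c_j-c_k)^2,\qquad
\ell_j(x):=\frac{\psi(x)}{(x-c_j)\psi'(c_j)},\qquad
M_j:=\frac1{c_j}\int\ell_j\,d\sigma .
\]
Each of $c_j$, $|c_j-c_k|$ for $k\neq j$, and $|\psi'(c_j)|$ lies in
$[\delta,1]$. Let $m_j$ be the number of terms of $\gl$ in the interval
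$I_j:=(c_j-\delta/2,c_j+\delta/2)$, so that
$m_j=\int_{I_j}x^{-1}\,d\sigma$. We claim that on $(0,1]$
\[
\bigl|\ell_j(x)/c_j-x^{-1}\ett{x\in I_j}\bigr|
\le2^K(K+4)\delta^{-3}|\psi(x)|.
\]
Outside $I_j$, the left side is at most $2\delta^{-3}|\psi(x)|$. On
$I_j\cap(0,1]$, the function $\ell_j(x)/c_j-1/x$ vanishes at $c_j$ and has
derivative at most $(K+4)\delta^{-2}$ in absolute value, while
$|\psi(x)|\ge2^{-K}\delta|x-c_j|$. This proves the claim, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{Mm}
|M_j-m_j|\le2^K(K+4)\delta^{-3}E^{1/2}.
\end{equation}
Note also that $|M_j|\le\delta^{-2}$ and $m_j\le2/\delta$.

Let $Q(z_1,\dots,z_K)$ be the product of
$q(z_{\iota(1)},\dots,z_{\iota(n)})$ over all injections
$\iota:[n]\to[K]$. It is a symmetric integer polynomial, of degree at most
$d$, say. By \eqref{Mm} and the mean value theorem,
\[
|Q(M)-Q(m)|\le C\delta^{-2d-3}E^{1/2}
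\]
for an integer $C$ computable from $q$ and $K$. Define
\[
\Phi:=4Q(M)^2+4C^2\delta^{-4d-6}E-1.
\]
If $\Phi<0$, then $|Q(m)|<1$. Since $Q(m)$ is an integer it vanishes, and
$q$ has an integer zero. In the situation of (ii), the $c_j$ are the
distinct positive terms of $\gl$, the $M_j$ are their multiplicities, and
$E=0$; hence $\Phi=-1$.

It remains to clear denominators. Each $\delta M_j$ is a polynomial in the
$c_k$ and the power sums, and permuting the $c_j$ permutes the $M_j$. So
$\delta^{4d+6}\Phi$ is a polynomial in $E$, the power sums and the
coefficients of $\psi$. After multiplication by a large power of $\Delta$
it becomes a polynomial in $P_2,\dots,P_{2K+1}$ that is divisible by
$\Delta$. Replace each $P_k$ by $P_k/P_1^k$ and multiply by a large power
of $P_1$ to obtain $f$. This form vanishes on spectra with $\Delta=0$, and
on any other spectrum it has the sign of $\Phi(\gl/P_1)$.
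\end{proof}

The next lemma allows us to ignore a given number of very large terms.

\begin{lemma}\label{Ldefl}
Given a form $f$ and an integer $h\ge0$, one can compute a form $f_h$ with
the following properties.
\begin{enumerate}
\item[(i)] If $f\ge0$ on all spectra, then $f_h\ge0$ on all spectra.
\item[(ii)] Let $\gl^{(\nu)}$ be spectra of a fixed length whose first $h$
terms tend to infinity, and whose other terms converge to a spectrum on
which $f<0$. Then $f_h(\gl^{(\nu)})<0$ for large $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f_0=f$, and let $h\ge1$. With $\theta_j:=\sum_{i>j}\gl_i$, we have
the inequalities, familiar from volume sampling \cite{DRVW},
\begin{equation}\label{vol}
\theta_je_j/(j+1)\le e_{j+1}\le\theta_je_j .
\end{equation}
The first holds because
$(j+1)e_{j+1}=\sum_{|S|=j}\prod_{i\in S}\gl_i\sum_{i\notin S}\gl_i$, and
the second because the largest element of a $(j+1)$-set exceeds $j$.

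Suppose that $e_h>0$. Put $\beta:=(\gl_{h+1},\gl_{h+2},\dots)$,
$\theta:=\theta_h$, $u:=\min(1,\theta/\gl_h)$, and
\begin{equation}\label{hate}
\hat e_k:=e_{h+k}/e_h,\qquad \varrho:=e_{h-1}e_{h+1}/e_h^2 .
\end{equation}
Since $\theta_{h-1}=\gl_h+\theta$, it follows from \eqref{vol} that
\begin{equation}\label{rho}
0\le\hat e_k\le\theta^k,\qquad \theta\le(h+1)\hat e_1,\qquad
u/(2h+2)\le\varrho\le hu .
\end{equation}
We claim that
\begin{equation}\label{tail}
|\hat e_k-e_k(\beta)|\le2^hu\theta^k .
\end{equation}
For $u=1$ this holds because both numbers lie in $[0,\theta^k]$. For $u<1$,
write $e_{h+k}=\sum_{j=0}^he_{h-j}(\gl_1,\dots,\gl_h)\,e_{k+j}(\beta)$. The
$j$th term is at most $\binom hj\gl_1\cdots\gl_h\,u^j\theta^k$, so
\[
e_{h+k}=\gl_1\cdots\gl_h\bigl(e_k(\beta)+\varepsilon_k\bigr),
\qquad 0\le\varepsilon_k\le2^hu\theta^k ,
\]
for all $k\ge0$. Dividing by the case $k=0$ gives \eqref{tail}.

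Write $f=\tilde f(e_1,e_2,\dots)$, of weight $D$. By \eqref{rho} and
\eqref{tail}, there is a computable integer $C$ with
$|\tilde f(\hat e_1,\hat e_2,\dots)-f(\beta)|\le C\varrho\,\hat e_1^D$. Let
\[
f_h:=e_h^{D+3}\bigl(\tilde f(\hat e_1,\hat e_2,\dots)
+C\varrho\,\hat e_1^D\bigr).
\]
This is a form divisible by $e_h$, and (i) follows. In (ii), $\theta$ is
bounded and $u\to0$, so the bracket tends to a negative number.
\end{proof}

\section{Spectra in wild classes}\label{Swild}

Throughout this section $\cC$ is wild, and $s$ is such that the admitted
templates have arbitrarily many classes of $s$-twins. Necessarily $s\ge2$.

We first attach power sums to every limit. For a structure $G$ on a set
$V$, let $Z$ be the $V\times V^{s-1}$ matrix whose $(x,\bar y)$ entry is
the number of the isomorphism type of $\{x,y_1,\dots,y_{s-1}\}$ if these
elements are distinct, and $0$ otherwise. Then
\begin{equation}\label{trace}
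\tr\bigl(|V|^{-s}ZZ\T\bigr)^k
=\E\prod_{i=1}^kZ(x_i,\bar y_i)Z(x_{i+1},\bar y_i),
\end{equation}
where $x_{k+1}=x_1$ and the $sk$ points are independent and uniform. Up to
an error $O(1/|V|)$, the right side is a computable rational combination of
densities of order $sk$. Denote the value of this combination at a limit
$\gG$ by $P_k(\gG)$. Since $ZZ\T$ is positive semidefinite,
\begin{equation}\label{approx}
(P_k(\gG))_{k\ge1}\text{ is a pointwise limit of the power sums of spectra}
\end{equation}
for every limit $\gG$. For $\gG=\gG_{T,\mu}$, the same expectation gives
\begin{equation}\label{Zmu}
P_k(\gG)=\tr(Z_\mu Z_\mu\T)^k,\qquad
Z_\mu(x,\bar y):=\bigl(\mu(x)\mu(y_1)\cdots\mu(y_{s-1})\bigr)^{1/2}
g(x,\bar y).
\end{equation}

Let $L:=[s]$. We say that a point $(a,i)\in L\times\bbQ$ has \emph{letter}
$a$ and \emph{level} $i$. A function of $s$ points is
\emph{order-invariant} if it depends only on their letters and on the
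relative order, including ties, of their levels.

\begin{lemma}\label{Lramsey}
There is a symmetric order-invariant function $g$ on $(L\times\bbQ)^s$, not
determined by the letters alone, whose restriction to any finite set of
points is the pull-back of the function $g$ of an admitted template.
Consequently, for every finitely supported probability measure $\mu$ on
$L\times\bbQ$, some $\gG\in\cU_\cC$ satisfies \eqref{Zmu}.
\end{lemma}

\begin{proof}
Take an admitted template with a large set $X_0$ of parts, no two of which
are $s$-twins. Given $X_{i-1}$ with at least two elements, choose
$\bar y_i$ such that $g(\cdot,\bar y_i)$ is not constant on $X_{i-1}$. Let
$X_i$ be a largest subset on which it is constant, and choose
$x_i\in X_{i-1}\setminus X_i$. Each step shrinks the set by a bounded
factor, so we obtain arbitrarily long sequences with
\[
g(x_i,\bar y_i)\ne g(x_j,\bar y_i)\qquad\text{for } i<j .
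\]
Map the points $(1,i),\dots,(s,i)$ to the entries of $(x_i,\bar y_i)$ and
pull back $g$. By Ramsey's theorem, the pull-back is order-invariant on an
arbitrarily long subsequence of the levels. There are finitely many
order-invariant functions with the given range, so one of them occurs for
all lengths; extend it to $L\times\bbQ$. For the last assertion, push $\mu$
forward to the parts of the template, which does not change the expectation
in \eqref{trace}.
\end{proof}

Fix this function $g$. Let $t$ be the least integer for which there are an
open interval $J\subset\bbQ$ and a tuple $\bar z$ of $s-t$ points with
levels outside $J$ such that $g(\bar x,\bar z)$, for
$\bar x\in(L\times J)^t$, is not determined by the letters of $\bar x$.
Then $2\le t\le s$. Fix such an interval $J$, which we may take to be
bounded. From now on $\bar z$ ranges over the $(s-t)$-tuples with levels
outside $J$.

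\begin{lemma}\label{Lcases}
At least one of the following holds.
\begin{enumerate}
\item[(A)] There is a set $L'\subseteq L$ such that, for all $\bar z$ and
all $\bar x\in(L'\times J)^t$,
\[
g(\bar x,\bar z)=b_{\bar z}(\bar x)
+\kappa_{\bar z}(\bar x)\,\ett{\text{all entries of $\bar x$ have the same level}},
\]
where $b_{\bar z}$ and $\kappa_{\bar z}$ depend only on the letters, and
some $\kappa_{\bar z}$ is not identically zero.
\item[(B)] We have $t=2$, and there are letters $a\ne b$ such that every
$g(\cdot,\cdot,\bar z)$ is constant on $(\{a\}\times J)^2$ and on
$(\{b\}\times J)^2$, while for some $\bar z$ the number
\[
\kappa_{\bar z}:=g((a,i),(b,j),\bar z)-g((a,j),(b,i),\bar z),
\qquad i<j\text{ in }J,
\]
is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By the minimality of $t$, if an open interval contains the levels of fewer
than $t$ of the arguments of $g$, then these arguments can be moved freely
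within the interval without changing the value.

Suppose that $t\ge3$ and that the entries of $\bar x$ are not all on one
level. Each level holds fewer than $t$ of them, so we can break all ties.
Since $2<t$, we can then interchange any two neighbours. Thus
$g(\bar x,\bar z)$ depends only on the letters of such $\bar x$, and (A)
holds with $L'=L$.

Suppose that $t=2$. If some $g(\cdot,\cdot,\bar z)$ is not constant on some
$(\{a\}\times J)^2$, then by symmetry (A) holds with $L'=\{a\}$. Otherwise,
either (B) holds, or the order of two distinct levels never matters and (A)
holds with $L'=L$.
\end{proof}

\begin{proposition}\label{Pspec}
Let $m_1,\dots,m_n$ be multiples of $s!$ greater than $4s$. There are
limits $\gG_\nu\in\cU_\cC$, numbers $c_\nu>0$, and spectra $\gl^{(\nu)}$ of
a fixed length with $P_k(\gl^{(\nu)})=c_\nu^kP_k(\gG_\nu)$ for all $k$,
such that the following holds for some $h\le2s$. The first $h$ terms of
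$\gl^{(\nu)}$ tend to infinity, and the others converge to a spectrum with
at most $9s^2n$ distinct positive terms, $n$ of which have multiplicities
within $4s$ of $m_1,\dots,m_n$, respectively.
\end{proposition}

\begin{proof}
Choose a tuple $\bar z$ with $\kappa_{\bar z}\ne0$ in Lemma~\ref{Lcases}.
Let $\mu_0$ be the uniform measure on its entries, or, if $t=s$, a point
mass with level outside $J$. Call the points in its support \emph{heavy};
there are at most $s$ of them. We shall choose a finite set of \emph{light}
points in $L\times J$ with positive weights $\omega(x)$, and use
\[
\mu:=\Bigl(1-\eta\sum_x\omega(x)\Bigr)\mu_0+\eta\,\omega
\]
with $\eta$ small. We shall also choose, for each letter, a \emph{reference
point} with that letter, on a level of $J$ not used by any light point. For
a light point $x$, let $x^*$ be the reference point with the same letter,
and put
\[
D(x,\bar y):=g(x,\bar y)-g(x^*,\bar y).
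\]

Let $A$ be the matrix obtained from $Z_\mu$ by replacing $g$ with $D$ in
the light rows and with $0$ in the heavy rows. Each light row of $Z_\mu-A$
is a multiple of a vector depending only on its letter, so
\begin{equation}\label{rank}
\operatorname{rank}(Z_\mu-A)\le2s .
\end{equation}
By the minimality of $t$, we have $D(x,\bar y)=0$ if $\bar y$ has fewer
than $t-1$ light entries. Hence, as $\eta\to0$, the light block of
$\eta^{-t}AA\T$ tends to the matrix
\[
\Sigma_\omega(x,x'):=\binom{s-1}{t-1}\sqrt{\omega(x)\omega(x')}\,
\sum_{\bar y}\omega(\bar y)\,
\E\bigl[D(x,\bar y,\bar z)D(x',\bar y,\bar z)\bigr].
\]
Here $\bar y$ runs over the $(t-1)$-tuples of light points,
$\omega(\bar y)$ is the product of their weights, and $\bar z$ has law
$\mu_0^{s-t}$.

We now show that $\Sigma_\omega$ can be made equal to, or to tend to, a
matrix $\Sigma$ with at most $sn$ distinct positive eigenvalues, $n$ of
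which have multiplicities $m_1,\dots,m_n$.

\smallskip
\emph{Case} (A). Choose finitely many levels $i\in J$. Let the light points
be the $(a,i)$ with $a\in L'$, and give them weights $w_i$ depending only
on the level. Then $D(x,\bar y,\bar z)$ equals $\kappa_{\bar z}(x,\bar y)$
if $x$ and the entries of $\bar y$ share a level, and is $0$ otherwise.
Thus $\Sigma_\omega$ is block diagonal with blocks $w_i^t\Sigma_0$, where
$\Sigma_0$ is a fixed non-zero positive semidefinite $L'\times L'$ matrix.
The multiplicity $k$ of the largest eigenvalue of $\Sigma_0$ is at most
$s$, so it divides every $m_j$. Use $n$ different weights, the $j$th of
them on $m_j/k$ levels, chosen so that blocks with different weights have
no positive eigenvalue in common. Then $\Sigma:=\Sigma_\omega$ is as
required.

\smallskip
\emph{Case} (B). Take light points $x_1,x_1',\dots,x_m,x_m'$ on strictly
increasing levels of $J$, where the $x_i$ have letter $a$ and the $x_i'$
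have letter $b$. Put the reference point for $a$ above all of them, and
that for $b$ below all of them. Then
\[
D(x_i,x'_j,\bar z)=D(x'_j,x_i,\bar z)=\kappa_{\bar z}\ett{i\le j},
\]
while $D$ vanishes on two light points with the same letter. Therefore
\[
\Sigma_\omega=c\,(BB\T\oplus B\T B),\qquad
B_{ij}:=\sqrt{\omega(x_i)\omega(x'_j)}\,\ett{i\le j},
\]
where $c=(s-1)\E\kappa_{\bar z}^2>0$. Take
$\omega(x_i)=w_i\varepsilon^{-i}$ and $\omega(x'_j)=\varepsilon^j$. As
$\varepsilon\to0$, the matrix $B$ tends to the diagonal matrix with entries
$\sqrt{w_i}$. If the value $j$ occurs $m_j/2$ times among the $w_i$, for
$j=1,\dots,n$, then the limit $\Sigma$ of $\Sigma_\omega$ is as required.

\smallskip
In both cases, letting $\eta\to0$ fast enough, we obtain measures $\mu_\nu$
with a fixed support for which the light block of $\eta^{-t}AA\T$ tends to
$\Sigma$. Let $\gG_\nu$ be the limit given by Lemma~\ref{Lramsey}, put
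$c_\nu:=\eta^{-t}$, and let $\gl^{(\nu)}$ be the spectrum of
$c_\nu Z_{\mu_\nu}Z_{\mu_\nu}\T$. Passing to a subsequence, assume that
$\gl^{(\nu)}_i\to\gl_i\in[0,\infty]$ for each $i$.

Let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $\Sigma$, padded
with zeros, and put $\gamma_i:=\infty$ for $i\le0$. By \eqref{rank} and
Weyl's inequalities for singular values,
\[
\gamma_{i+2s}\le\gl_i\le\gamma_{i-2s}\qquad(i\ge1).
\]
So at most $2s$ of the $\gl_i$ are infinite, and each positive eigenvalue
of $\Sigma$ occurs among the $\gl_i$ with its multiplicity changed by at
most $4s$. Finally, $(\gamma_i)$ has at most $sn+1$ jumps, and
$\gl_i=\gamma_i$ except for at most $4s$ indices at each jump. Hence the
$\gl_i$ take at most $sn+4s(sn+1)\le9s^2n$ finite positive values.
\end{proof}

\section{Proofs of Theorems \ref{Tmain} and \ref{Tgraph}}\label{Spf}

We use two classical results. By Tarski's theorem \cite{Tar}, sets defined
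from semialgebraic sets by first-order formulae are semialgebraic, and the
first-order theory of the real field is decidable. By Matiyasevich's
theorem \cite{Mat}, the set of integer polynomials with no integer zero is
not recursively enumerable.

\begin{proof}[Proof of Theorem~\ref{Tmain}\textup{(i)}]
By Lemma~\ref{Ltame}, each profile is a finite union of polynomial images
of simplices, and so is semialgebraic. To decide an inequality of order
$s$, it suffices by Tarski's theorem to find a bound $B$ as in
Lemma~\ref{Ltame} and to list the admitted templates with at most $B$
parts.

For a class of graphs, one bound works for all $s$ by
Example~\ref{Egraphs}, so one finite list can be built into the algorithm.

Suppose instead that $\cC$ has finitely many forbidden substructures, of
order at most $m$. Whether $\cC$ admits a template can be checked on
$[N]\times[m]$. If a template has $B+1$ parts no two of which are
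$s$-twins, then so does its restriction to some set of at most $s(B+1)^2$
parts. We can therefore test whether a given $B$ is a bound, and since
$\cC$ is tame, trying $B=1,2,\dots$ will find one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}\textup{(ii)}]
Fix $s$ as in Section~\ref{Swild}, and put $S:=s!$. Let
$q\in\bbZ[y_1,\dots,y_m]$. Introduce $n:=4m$ variables
$z_j,z_j',w_j,w_j'$, substitute $y_j=(z_j-z_j')/S$, and let $q_1$ be the
integer polynomial obtained by clearing denominators in
\[
q(y)^2+\sum_{j=1}^m\bigl(y_j^S-(w_j-w_j')/S\bigr)^2 .
\]
A rational number whose $S$th power lies in $S^{-1}\bbZ$ is an integer,
since $2^S>S$. So an integer zero of $q_1$ gives one of $q$. Conversely, an
integer zero of $q$ gives a zero of $q_1$ all of whose coordinates are
multiples of $S$ greater than $4s$. Let $q_2(z)$ be the product of
$q_1(z+o)$ over all $o\in\{-4s,\dots,4s\}^n$.

For each $K$ with $n\le K\le9s^2n$ and each $h$ with $0\le h\le2s$, apply
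Lemma~\ref{Ldio} to $q_2$ and $K$, and then Lemma~\ref{Ldefl}, to obtain a
form $f_{K,h}$. This gives a finite list of density inequalities
\begin{equation}\label{list}
f_{K,h}\bigl(P_1(\gG),P_2(\gG),\dots\bigr)\ge0,
\end{equation}
computable from $q$.

If $q$ has no integer zero, then neither has $q_2$. Every $f_{K,h}$ is then
non-negative on all spectra, and by \eqref{approx} the inequalities
\eqref{list} hold for all limits. If $q$ has an integer zero, apply
Proposition~\ref{Pspec} to a zero of $q_1$ as above. The $n$ multiplicities
that it provides form a zero of $q_2$, so by part (ii) of the two lemmas,
one of the inequalities \eqref{list} fails at some $\gG_\nu\in\cU_\cC$.

Thus $q$ has no integer zero if and only if all of \eqref{list} are valid
on $\cU$. An enumeration of the valid inequalities would yield an
enumeration of such $q$, contradicting Matiyasevich's theorem.

\smallskip
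Finally, suppose that every profile of $\cU$ is semialgebraic. Fix $h$ and
$K$. For $\gG\in\cU$, define the $e_k$ from the $P_k(\gG)$ by Newton's
identities, and define $\hat e_k$ and $\varrho$ by \eqref{hate}, with
$\hat e_k=e_k$ and $\varrho=0$ if $h=0$. Let $Y$ be the set of limit points
of the vectors $(\hat e_k/\hat e_1^k)_{k\le2K+1}$ along sequences in $\cU$
with $e_{h+1}>0$ and $\varrho\to0$. This set is semialgebraic.

By \eqref{approx}, \eqref{rho} and \eqref{tail}, every point of $Y$ is a
limit of vectors $(e_k(\beta))_{k\le2K+1}$, where the $\beta$ are spectra
with sum $1$. Consider the points of $Y$ at which, in the notation of
Lemma~\ref{Ldio}, $\Delta>0$, $\delta>0$ and $E=0$. By \eqref{Mm} and
continuity, the numbers $M_j$ at such a point are integers. The set of all
these numbers is a semialgebraic subset of $\bbZ$, and hence is finite. But
Proposition~\ref{Pspec} with $n=1$ produces such points, with $h\le2s$ and
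$K\le9s^2$, at which some $M_j$ is arbitrarily large. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgraph}]
By Theorem~\ref{Tmain}, we must show that $\cC$ is wild if and only if it
contains a basic class. Each basic class admits matrices with arbitrarily
many distinct rows, and so is wild.

Conversely, let $\cC$ be wild. By Example~\ref{Egraphs} we may take $s=2$
in Section~\ref{Swild}. The function $g$ of Lemma~\ref{Lramsey} then
records adjacency on $\{1,2\}\times\bbQ$, and $\cC$ contains all blow-ups
of its finite restrictions. If $g$ is not constant on the pairs with some
one letter, then $\cC$ contains all disjoint unions of cliques or all
complete multipartite graphs. Otherwise each letter gives a clique or an
independent set, and adjacency between the two letters depends
non-trivially on the levels. If it distinguishes $i<j$ from $i>j$, then
using distinct levels only, and reversing their order if necessary, we
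obtain a basic class with the relation $<$. If not, we obtain one with $=$
or $\ne$.
\end{proof}

\section{Monotone graph limits}\label{Smono}

Kernels may be defined on any probability space. From
\cite[Theorem 4.1, Corollary 4.2 and Theorem 4.3]{BJR} we use that $\cum$
is closed, and that an increasing kernel on an ordered probability space
represents a member of $\cum$. Write
$b_{n,i}(x):=\binom nix^i(1-x)^{n-i}$.

\begin{lemma}\label{Lmoment}
Suppose that the values of $\tau$ on $K_1$ and the double stars satisfy
\textup{(M1)}. Then there are a probability measure $\mu$ on $[0,1]$ and a
kernel $w$ on $([0,1],\mu)$ with these densities, such that
$t(F,W_n)\to t(F,w)$ for every $F$. If \textup{(M2)} also holds, then $w$
represents a monotone graph limit.
\end{lemma}

\begin{proof}
The Hausdorff moment theorem, in one and two variables \cite{HS}, states
that a linear functional on polynomials is given by a positive measure on
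$[0,1]$, or on $[0,1]^2$, if it is non-negative on all $b_{n,i}(x)$, or on
all $b_{n,i}(x)b_{n,j}(y)$, respectively. So by (M1) the $\tau(K_{1,a})$
are the moments of a probability measure $\mu$, and the $\tau(S_{a,b})$ are
the moments of a symmetric measure lying between $0$ and $\mu\times\mu$.
Let $w$ be its density. As $S_{a,0}=K_{1,a+1}$, we have
$\int w(x,y)\,d\mu(y)=x$ for a.e.\ $x$. Hence
$t(K_{1,a},w)=\tau(K_{1,a})$ and $t(S_{a,b},w)=\tau(S_{a,b})$.

Let $X$ have law $\mu$. Given $X$, let $\xi_1,\xi_2,\dots$ be independent
Bernoulli variables with mean $X$, and put $I_n:=\xi_1+\dots+\xi_n$. Let
primes denote an independent copy. Then $I_n=i$ with probability $u_i$, and
\[
\E\bigl[w(X,X')\mid\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'\bigr]
=W_n(I_n,I_n').
\]
Since $I_n/n\to X$ almost surely, this martingale converges to $w(X,X')$ in
$L^1$. Therefore $t(F,W_n)\to t(F,w)$.

If $\mu((0,1))>0$, then every $u_i$ is positive, and (M2) says that $W_n$
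is increasing. The last claim follows because $\cum$ is closed. Otherwise
all degrees in $w$ are $0$ or $1$, which forces $w$ to be constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmono}]
By Lemma~\ref{Lmoment}, values satisfying (M1) and (M2) are the densities
of a monotone limit that satisfies (M3). In particular the three conditions
are sufficient.

Now let $\tau(F)=t(F,W)$ for a kernel $W$ on $[0,1]$, and let
$d(x):=\int W(x,y)\,dy$. Then
\[
u_i=\int b_{n,i}(d(x))\,dx,\qquad
v_{ij}=\iint b_{n,i}(d(x))\,W(x,y)\,b_{n,j}(d(y))\,dx\,dy,
\]
so (M1) holds. In Lemma~\ref{Lmoment}, $\mu$ is the law of $d$, and
$w(d(x),d(y))$ is the conditional expectation of $W$ given $d(x)$ and
$d(y)$. If $T$ is the integral operator of $W$ and $\Pi$ is the orthogonal
projection onto the functions of $d$, this kernel has operator $\Pi T\Pi$.

Suppose that $W$ is increasing. Then $d$ is increasing, and hence so is the
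ratio $b_{n,i+1}(d(x))/b_{n,i}(d(x))$. The probability measures with
densities $b_{n,i}(d(x))/u_i$ are therefore stochastically increasing in
$i$, which gives (M2). Moreover
$\int|W(x,y)-W(x',y)|\,dy=|d(x)-d(x')|$, so every function in the range of
$T$ is a function of $d$. Thus $T=\Pi T=\Pi T\Pi$, so $W$ and $w$ have the
same densities, and (M3) follows from Lemma~\ref{Lmoment}. This proves
necessity, and with it the uniqueness of the extension.

It remains to consider an arbitrary $W$ satisfying (M2), and (M3) for
$C_4$. Write $\|\cdot\|_p$ for the Schatten norms. Since
$0\le T\Pi T\le T^2$ as operators,
\[
t(C_4,w)=\|\Pi T\Pi\|_4^4\le\|\Pi T\|_4^4=\|T\Pi T\|_2^2
\le\|T^2\|_2^2=t(C_4,W).
\]
By assumption the two ends are equal, which forces $T\Pi T=T^2$. Hence
$(1-\Pi)T=0$ and $T=\Pi T\Pi$. So $W$ represents the same graph limit as
$w$, and this limit is monotone by Lemma~\ref{Lmoment}.
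\end{proof}

\end{document}
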